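\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rigidity of Dean-Kawasaki Models with Measurable Coefficients and Degenerate Noise}
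\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Dean-Kawasaki equations with white noise whose coefficients are merely measurable and may depend arbitrarily on the solution and its past. This includes models of Vlasov-Fokker-Planck type with non-gradient forces, and with forces acting on variables which receive no noise. We first derive an identity relating noise, dissipation and atoms. It shows, with no hypothesis on the coefficients, that all mass exposed to the noise sits in atoms of one fixed weight. We then prove that the solutions are exactly the empirical measures of the associated particle system, unless a trajectory of the drift spends a time interval in the zero set of the noise. For Lipschitz coefficients we remove this last proviso and describe all solutions: they consist of finitely many particles and a remainder which is transported without ever meeting the noise. This description fails for H\"older continuous drifts.
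\end{abstract}

\section{Introduction}

The Dean-Kawasaki equation~\cite{Dean,Kawasaki} is the basic model of fluctuating hydrodynamics. It is a stochastic partial differential equation (SPDE) obtained by adding conservative white noise to the mean-field equation of a system of diffusing particles. The empirical measure of the particles is a solution. The converse statement, that there are no other solutions, is known as \emph{rigidity}. It has so far been proved by solving the equation without interaction through a duality, and then adding the interaction through a change of measure. This confines the theory to regular gradient forces acting in the directions of the noise.

We show that rigidity is a local consequence of the balance between noise and dissipation, and that the form of the drift is irrelevant for it. As an illustration, consider $n$ inertial particles with empirical measure $\mu_t$,
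\begin{equation}\label{eq:intro-part}
\begin{split}
 \dd x^i_t&=v^i_t\,\dd t+F^x(\mu_t,x^i_t,v^i_t)\,\dd t,\\
 \dd v^i_t&=F^v(\mu_t,x^i_t,v^i_t)\,\dd t+\lambda(\mu_t,x^i_t,v^i_t)\,\dd W^i_t .
\end{split}
\end{equation}
After speeding up time by the factor $\alpha=n$, the empirical measure solves
\begin{equation}\label{eq:intro-spde}
 \partial_t\mu=\alpha\Bigl(\tfrac12\Delta_v(\lambda^2\mu)-\nabla_x\cdot\bigl((v+F^x)\mu\bigr)-\nabla_v\cdot(F^v\mu)\Bigr)
 +\nabla_v\cdot\bigl(\lambda\sqrt\mu\,\dot W\bigr).
\end{equation}
Theorem~\ref{thm:main} implies that, for arbitrary Borel functions $F^x$, $F^v$ and $\lambda>0$, every solution of~\eqref{eq:intro-spde} arises in this way. In particular, there is no solution if $\alpha$ is not an integer or if the initial datum has a density.

If the noise coefficient vanishes somewhere, the dichotomy between atomic and smooth data can fail, since mass may hide from the noise. For Lipschitz coefficients, Theorem~\ref{thm:lip} shows that the only exception is mass which hides forever. For a large class of models this gives a necessary and sufficient condition on the initial datum (Corollary~\ref{cor:lip}).

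\subsection{Context and related work}

Rigidity was discovered by Konarovskyi, Lehmann and von Renesse, first for independent particles~\cite{KLR19} and then for smooth gradient interactions~\cite{KLR20}. Konarovskyi and M\"uller~\cite{KM} allowed tempered measures of infinite mass in the case without interaction. The result closest to ours is the main theorem of M\"uller, von Renesse and Zimmer~\cite{MRZ}, which covers degenerate and non-reversible diffusions. It requires a well-posed one-particle martingale problem, regularity and gradient bounds for its semigroup, and a uniform spreading condition. The noise coefficient $\sigma$ does not depend on the solution, and the interaction has the form $\sigma\sigma^T\nabla\frac{\delta G}{\delta\mu}$ with $G$ regular and $\sigma^T\nabla\frac{\delta G}{\delta\mu}$ bounded. None of these hypotheses is needed below. For a recent use of rigidity in identifying limits of particle systems, see~\cite{ADZ}.

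Dello Schiavo and Konarovskyi~\cite{DSK} proved that the equation without dissipation has no solution for bounded measurable drifts. They also avoid duality, using instead a piecewise affine test function. Their theorem is a special case of Theorem~\ref{thm:identity}. Non-trivial solutions do exist if a singular correction is added to the drift~\cite{RS,KR,DS}. Equations with spatially correlated noise have a different theory, with function-valued solutions; see~\cite{FG} and, for singular interactions,~\cite{JSW}.

Our starting point is a two-point test function concentrating on the diagonal. Such functions are a classical means of detecting atoms~\cite{EK}, and the scaling we use is familiar from the proof that the quadratic variation of a semimartingale does not charge a level set. To pass from measures to trajectories we rely on the superposition principle of Ambrosio~\cite{AC,Trevisan} and on its conditional version due to Lacker, Shkolnikov and Zhang~\cite{LSZ}.

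\section{Derivation of a fluctuation-dissipation identity}\label{sec:identity}

We first explain the mechanism for $\partial_t\mu=\frac\alpha2\Delta\mu+\nabla\cdot(\sqrt\mu\,\dot W)$, where $\mu_t$ is a probability measure. For an even function $\psi$, It\^o's formula gives
\[
 \dd\av{\mu_t\otimes\mu_t,\psi(z-z')}
 =\bigl(\alpha\av{\mu_t\otimes\mu_t,\Delta\psi(z-z')}-\Delta\psi(0)\bigr)\dd t+\dd N_t ,
\]
with a martingale $N$ involving only $\nabla\psi$. Replace $\psi$ by $\varepsilon^2\psi(\cdot/\varepsilon)$ and let $\varepsilon\to0$. Only the terms with second derivatives survive, and they yield $\alpha\sum_z\mu_t(\{z\})^2=1$. A drift would contribute a term of order $\varepsilon$, whatever its form.

We now carry out this calculation in general. Throughout, $(\Omega,\cF,(\cF_t),\P)$ satisfies the usual conditions. We assume that $\cF$ is countably generated up to null sets, which can be arranged by passing to a subfiltration carrying all the data.

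Let $U\subset\R^k$ be open, and let $(\mu_t)_{t\ge0}$ be an adapted, vaguely continuous process of nonnegative Radon measures on $U$. Let $A_t$, $J_t$, $R_t$ and $C_t$ be progressively measurable Radon measures on $U$. Here $A_t$ and $C_t$ take values in the symmetric matrices, $J_t$ in $\R^k$ and $R_t$ in $\R$. Their total variations on compact sets are assumed to be almost surely locally integrable in time. Set
\[
 D_t(\varphi)=\tfrac12\av{A_t,\nabla^2\varphi}+\av{J_t,\nabla\varphi}+\av{R_t,\varphi}.
\]

\begin{theorem}\label{thm:identity}
Suppose that, for every $\varphi\in C_c^\infty(U)$, the process
\[
 \av{\mu_t,\varphi}-\av{\mu_0,\varphi}-\int_0^tD_s(\varphi)\,\dd s
\]
is a local martingale with quadratic variation $\int_0^t\av{C_s,\nabla\varphi\otimes\nabla\varphi}\dd s$. Then, almost surely, for almost every $t$,
\begin{equation}\label{eq:identity}
 C_t(\dd z)=\mu_t(\{z\})\,A_t(\dd z).
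\end{equation}
\end{theorem}

\begin{proof}
Recall that continuous local martingales starting at zero tend to zero, locally uniformly in probability, if and only if their quadratic variations do.

For a symmetric $\Psi\in C_c^\infty(U\times U)$, put $\Psi_t(z)=\int\Psi(z,z')\mu_t(\dd z')$ and
\begin{multline}\label{eq:twopoint}
 N_t(\Psi)=\av{\mu_t\otimes\mu_t,\Psi}-\av{\mu_0\otimes\mu_0,\Psi}\\
 -\int_0^t\Bigl(2D_s(\Psi_s)+\av{C_s,\nabla_z\nabla_{z'}\Psi|_{z'=z}}\Bigr)\dd s .
\end{multline}
We claim that $N(\Psi)$ is a continuous local martingale with
\begin{equation}\label{eq:twopoint-qv}
 [N(\Psi)]_t=4\int_0^t\av{C_s,\nabla\Psi_s\otimes\nabla\Psi_s}\dd s .
\end{equation}
For linear combinations of functions $\varphi\otimes\varphi$, this follows from It\^o's product rule and polarisation. A general $\Psi$ is a $C^2$-limit of such combinations with supports in a fixed compact set, as one sees by cutting off symmetric polynomial approximations. Since $\mu_t$ is locally bounded on compact sets, the right-hand sides of~\eqref{eq:twopoint} and~\eqref{eq:twopoint-qv} converge almost surely, locally uniformly in time. The claim follows.

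Fix a symmetric matrix $Q$ and $\chi\in C_c^\infty(U)$. Choose an even $\psi\in C_c^\infty(\R^k)$, supported in the unit ball, with $\psi(u)=\frac12u\cdot Qu$ near $0$. Let
\[
 \Psi^\varepsilon(z,z')=\varepsilon^2\chi(z)\chi(z')\,\psi\Bigl(\frac{z-z'}\varepsilon\Bigr),\qquad 0<\varepsilon\le1 .
\]
Then $|\Psi^\varepsilon|\le c\varepsilon^2$, $|\nabla\Psi^\varepsilon|\le c\varepsilon$ and $|\nabla^2\Psi^\varepsilon|\le c$. Moreover,
\[
 \nabla_z\nabla_{z'}\Psi^\varepsilon|_{z'=z}=-\chi(z)^2Q,\qquad
 \lim_{\varepsilon\to0}\nabla_z^2\Psi^\varepsilon(z,z')=\chi(z)^2Q\,1_{\{z=z'\}}
\]
at every point. Hence $\nabla^2\Psi^\varepsilon_s(z)\to\chi(z)^2\mu_s(\{z\})Q$ boundedly. By~\eqref{eq:twopoint-qv}, $N(\Psi^\varepsilon)\to0$ in probability. In~\eqref{eq:twopoint}, the two boundary terms and the terms containing $J$ and $R$ tend to zero. Dominated convergence in the remaining terms gives
\[
 \int_0^t\av{\mu_s(\{\cdot\})A_s-C_s,\ \chi^2Q}\dd s=0\qquad\text{for all }t\ge0,
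\]
almost surely. Differentiate in $t$. Countably many functions $\chi^2Q$ suffice to separate measures with values in the symmetric matrices, so~\eqref{eq:identity} follows.
\end{proof}

\subsection{Additional comments and relation to other models}

Firstly,~\eqref{eq:identity} shows that conservative white noise can only act on atoms. Thus an equation $\partial_t\rho=\Delta P(\rho)+\nabla\cdot(\sqrt{q(\rho)}\,\dot W)$ has no density-valued solution with $P(\rho)$ and $q(\rho)$ locally integrable, unless $q(\rho)=0$ almost everywhere.

Secondly, for the standard noise $C_t=\Id\,\mu_t$, the identity says that $\mu_t$ is purely atomic and that $A_t(\{z\})=\Id$ at each of its atoms. Hence the correction $\frac12\sum_z\Delta\delta_z$ appearing in~\cite{KR} is forced on the atoms. If $A_t=0$, there is no nonzero solution. This extends~\cite{DSK} to all drifts which are locally integrable along the solution. Since the theorem can be applied in charts, the conclusion holds on every Riemannian manifold, as anticipated in~\cite[Section~3]{DSK}.

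Thirdly, the restriction to drifts of order two is essential. The Wasserstein diffusion~\cite{RS} has a constant multiple of the standard noise and a drift which is a distribution of order three, and its equilibrium states have no atoms.

\section{Main result: Rigidity and classification of solutions}

We consider the equation
\begin{equation}\label{eq:DK}
 \partial_t\mu_t=\alpha L_t^*\mu_t+\nabla\cdot\bigl(\sqrt{\mu_t}\,\sigma_t\dot W_{z,t}\bigr),\qquad
 L_t=b_t\cdot\nabla+\tfrac12a_t:\nabla^2,
\end{equation}
where $\alpha>0$ and $a_t=\sigma_t\sigma_t^T$. The coefficients $b_t(\omega,z)\in\R^k$ and $\sigma_t(\omega,z)\in\R^{k\times l}$ are \emph{progressive fields}, that is, measurable for the product of the progressive and the Borel $\sigma$-algebra. The main example is $b_t=b(t,\mu_t,\cdot)$ and $\sigma_t=\sigma(t,\mu_t,\cdot)$ with Borel functions $b$ and $\sigma$. Interactions are thus included in $b_t$. We write $\cM_1$ for the probability measures on $\R^k$ with the weak topology.

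\begin{definition}[Martingale solutions]\label{def:sol}
A continuous adapted $\cM_1$-valued process $(\mu_t)_{t\ge0}$ with deterministic $\mu_0$ is a \emph{solution} of~\eqref{eq:DK} if
\begin{equation}\label{eq:locint}
 \int_0^T\av{\mu_t,1_K(|b_t|+|\sigma_t|^2)}\dd t<\infty\quad\text{almost surely}
\end{equation}
for all $T>0$ and compact $K$, and if, for all $\varphi\in C_c^\infty(\R^k)$,
\[
 M_t(\varphi)=\av{\mu_t,\varphi}-\av{\mu_0,\varphi}-\alpha\int_0^t\av{\mu_s,L_s\varphi}\dd s
\]
is a local martingale with $[M(\varphi)]_t=\int_0^t\av{\mu_s,|\sigma_s^T\nabla\varphi|^2}\dd s$.
\end{definition}

This is a local form of the definition in~\cite{KLR20,MRZ}, and it includes the solutions considered there. Condition~\eqref{eq:locint} only serves to make the integrals meaningful.

A finite measure is \emph{integer-valued} if it is a sum of Dirac masses, repetitions being allowed. An \emph{extension} of the filtered probability space is an enlargement on which the original martingales remain martingales.

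\begin{definition}
For fixed $\omega$, a \emph{noise-free arc} is an absolutely continuous curve $y$, defined on a time interval of positive length, such that $\dot y_t=\alpha b_t(y_t)$ and $\sigma_t(y_t)=0$ for almost every $t$.
\end{definition}

There are no such arcs if, at each point, at least one entry of $\sigma_t$ is nonzero.

\begin{theorem}\label{thm:main}
Let $\mu$ be a solution of~\eqref{eq:DK}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} Almost surely, for almost every $t$,
\[
 \mu_t(\{z\})=\frac1\alpha\quad\text{for $\mu_t$-almost every $z$ with }\sigma_t(z)\ne0 .
\]
\item\label{it:b} For almost every $\omega$ admitting no noise-free arc, $\alpha\mu_t$ is integer-valued for all $t\ge0$.
\item\label{it:c} If almost surely $\alpha\mu_t$ is integer-valued for all $t\ge0$, then $\alpha=n\in\N$ and, on an extension, $\mu_t=\frac1n\sum_{i=1}^n\delta_{z^i_t}$ for all $t\ge0$, where
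\begin{equation}\label{eq:particles}
 \dd z^i_t=\alpha\,b_t(z^i_t)\,\dd t+\sqrt\alpha\,\sigma_t(z^i_t)\,\dd W^i_t,\qquad i=1,\dots,n,
\end{equation}
with independent $\R^l$-valued Brownian motions $W^1,\dots,W^n$.
\end{enumerate}
Conversely, if $\alpha=n$, the empirical measure of any solution of~\eqref{eq:particles} with deterministic initial positions solves~\eqref{eq:DK}.
\end{theorem}

In~\ref{it:c} we may prescribe the order of the initial positions, by applying an $\cF_0$-measurable permutation to the labels. Existence and uniqueness are therefore reduced to a finite-dimensional problem.

\begin{corollary}\label{cor:main}
Let $b(t,\mu,z)$ and $\sigma(t,\mu,z)$ be Borel, and let $\sigma$ be nowhere the zero matrix. Then~\eqref{eq:DK} has a solution starting from $\mu_0$ if and only if $\alpha=n\in\N$, $\mu_0=\frac1n\sum_{i=1}^n\delta_{z^i_0}$, and the interacting system~\eqref{eq:particles} has a global weak solution starting from $(z^i_0)$. The laws of the solutions of~\eqref{eq:DK} are exactly the laws of the empirical measures of these weak solutions.
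\end{corollary}

\begin{remark}
The hypotheses of~\cite{MRZ} exclude noise-free arcs, so Theorem~\ref{thm:main} contains the rigidity proved there. Indeed, their interaction vanishes wherever $\sigma$ does. A noise-free arc, reparametrised on $[0,T]$ and continued by the one-particle diffusion, would thus solve the one-particle martingale problem. By the uniqueness in their condition (L.1), $P_T1_A(y_0)=1$ for every Borel set $A$ containing $y_T$, which contradicts their condition (L.4).

The proviso in~\ref{it:b} cannot be dropped. For autonomous coefficients without interaction, any noise-free arc yields, after rescaling time, a solution $\delta_{y_t}$ on a time interval for every $\alpha>0$.
\end{remark}

To describe the solutions in the presence of noise-free arcs we need some regularity. Let $\Lip_r$ denote the Lipschitz constant on the ball of radius $r$ about the origin.

\begin{assumption}\label{ass:lip}
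Almost surely, for all $r,T>0$,
\[
 \int_0^T\Bigl(\Lip_r(b_t)+\Lip_r(\sigma_t)^2+\sup_z\frac{|b_t(z)|}{1+|z|}\Bigr)\dd t<\infty .
\]
\end{assumption}

The equation $\dot y_t=\alpha b_t(y_t)$ then generates a global adapted flow $\Phi_t$. Taking integer parts of the atoms, we write the initial datum uniquely as
\begin{equation}\label{eq:split}
 \alpha\mu_0=\sum_{i=1}^n\delta_{z^i_0}+\nu,\qquad n\ge0,\quad \nu\ge0,\quad \nu(\{z\})<1\text{ for all }z .
\end{equation}

\begin{theorem}\label{thm:lip}
Under Assumption~\ref{ass:lip}, a continuous adapted process $\mu$ starting from $\mu_0$ solves~\eqref{eq:DK} if and only if the following two conditions hold. On an extension,
\begin{equation}\label{eq:hybrid}
 \alpha\mu_t=\sum_{i=1}^n\delta_{z^i_t}+(\Phi_t)_\#\nu\qquad\text{for all }t\ge0,
\end{equation}
where the $z^i$ solve~\eqref{eq:particles} with independent Brownian motions; and
\begin{equation}\label{eq:quiet}
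 \int_0^\infty\!\!\int_{\R^k}|\sigma_t(\Phi_t(z))|^2\,\nu(\dd z)\,\dd t=0\quad\text{almost surely}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:lip}
Let $b_t=b^0+F(\mu_t,\cdot)$ and $\sigma_t=\sigma$, where $b^0$ and $\sigma$ are locally Lipschitz functions of at most linear growth. Let $F$ be jointly Lipschitz, with the bounded Lipschitz metric on $\cM_1$, and let $F(\mu,z)=0$ whenever $\sigma(z)=0$. Denote by $S$ the set of points whose forward orbit under $\dot y=b^0(y)$ stays in $\{\sigma=0\}$. Then~\eqref{eq:DK} has a solution if and only if $\nu(\R^k\setminus S)=0$, and the solution is unique in law. In particular, rigidity holds for all $\alpha$ and $\mu_0$ if and only if $S=\emptyset$.
\end{corollary}

The proofs are given in Section~\ref{sec:proof}. We first discuss some applications.

\section{Examples}

\subsection{Inertial Langevin dynamics and active matter}

Corollary~\ref{cor:main} applies to~\eqref{eq:intro-spde} whenever $\lambda>0$. Suppose that the coefficients of~\eqref{eq:intro-part} are locally Lipschitz functions of the particle configuration, of at most linear growth. Then a solution exists precisely for $\alpha=n$ and empirical initial data, and it is unique in law. If $\lambda=1$, one may add any bounded Borel force to $F^v$, by Girsanov's theorem for the finite system.

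This covers the unbounded alignment force of Cucker-Smale type, non-reciprocal forces with sharp vision cones, and density-dependent temperatures. It also covers interactions $F^x$ in the position equation. For these the SPDE is derived in~\cite[Section~2.1]{MRZ}, but they cannot be removed by a change of measure. The same applies to active swimmers which repel each other in space and receive noise only in their orientation.

\subsection{Locally thermostatted dynamics}

Let $\lambda$ be bounded and Lipschitz on $\R$, and consider the oscillator
\[
 \dd x_t=v_t\,\dd t,\qquad \dd v_t=-\bigl(x_t+\tfrac12\lambda(x_t)^2v_t\bigr)\dd t+\lambda(x_t)\,\dd W_t .
\]
If $\lambda$ vanishes exactly on $[-1,1]$, the set $S$ of Corollary~\ref{cor:lip} is the closed unit disc. Smooth initial data are then admissible precisely when they are supported in this disc. If instead $\lambda$ is nonzero exactly on $(-1,1)$, every orbit meets the heat bath and $S=\emptyset$. Rigidity then holds, although noise-free arcs exist.

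\subsection{Condensation of a smooth profile}

Theorem~\ref{thm:lip} is false for every H\"older exponent $\beta\in(0,1)$. Take $k=1$, $\alpha=1$, $T=1/(1-\beta)$ and
\[
 b(z)=-\operatorname{sgn}(z)|z|^\beta,\qquad \sigma_t=1_{\{t>T\}} .
\]
Let $\mu_0$ have a smooth density supported in $[-1,1]$. The forward flow of $b$ transports $\mu_0$ to $\delta_0$ by time $T$. For $t\ge T$ put $\mu_t=\delta_{z_t}$, where $\dd z_t=b(z_t)\dd t+\dd W_t$ and $z_T=0$. This is a solution, although $\nu=\mu_0$ and~\eqref{eq:quiet} fails.

\subsection{Singular interactions}

Let $\sigma=\Id$, and let $\kappa$ be an odd Borel kernel with $|\kappa(z)|\le c/|z|$. Examples are the Dyson kernel on the line and the Coulomb, Keller-Segel and Biot-Savart kernels in the plane. The force $\kappa*\mu_t$ need not satisfy~\eqref{eq:locint}. Following Delort and Schochet~\cite{Delort,Schochet}, one therefore replaces $\av{\mu_t,(\kappa*\mu_t)\cdot\nabla\varphi}$ in the martingale problem by
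\[
 \frac12\iint_{z\ne z'}\kappa(z-z')\cdot\bigl(\nabla\varphi(z)-\nabla\varphi(z')\bigr)\,\mu_t(\dd z)\mu_t(\dd z') .
\]
This equals $\frac12\av{A'_t,\nabla^2\varphi}$, where $A'_t$ is the symmetric part of
\[
 \iint_{z\ne z'}\int_0^1\kappa(z-z')\otimes(z-z')\,\delta_{z'+r(z-z')}\,\dd r\,\mu_t(\dd z)\mu_t(\dd z') .
\]
The measure $A'_t$ has bounded total variation. It has no atoms, being a mixture of uniform distributions on segments, and so it drops out of~\eqref{eq:identity}. We obtain $\alpha\mu_t(\{z\})=1$ for $\mu_t$-almost every $z$ and almost every $t$. Hence $\alpha\in\N$, and by continuity $\alpha\mu_t$ is integer-valued for all $t$, including $t=0$.

This holds for any coupling constant and either sign. We assert the labelled equations~\eqref{eq:particles} only for those solutions which satisfy~\eqref{eq:locint}.

\section{Proof of the main theorems}\label{sec:proof}

Part~\ref{it:a} of Theorem~\ref{thm:main} is immediate from Theorem~\ref{thm:identity}. Part~\ref{it:b} combines it with a descent on the masses of the atoms (Lemma~\ref{lem:descent}). Next, part~\ref{it:a} turns the SPDE into a \emph{linear} equation with finite-dimensional noise (Proposition~\ref{prop:linear}), from which particles can be subtracted one at a time. This gives~\ref{it:c}. Theorem~\ref{thm:lip} follows by applying the descent to the mass which meets the noise at some time.

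We put $\eta=\alpha\mu$ and rename $\alpha b$ and $\sqrt\alpha\,\sigma$ as $b$ and $\sigma$. Then $\eta$ satisfies Definition~\ref{def:sol} with $\alpha=1$, except that its total mass is a constant $m>0$. From now on, a solution means such a process.

Two facts will be used repeatedly. By the Portmanteau theorem, $(t,z)\mapsto\eta_t(\{z\})$ is upper semicontinuous. Also, almost surely, a continuous local martingale is constant on every interval on which its quadratic variation is constant~\cite[Proposition~IV.1.13]{RY}.

\subsection{Quantisation of mass}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:a}]
Apply Theorem~\ref{thm:identity} with $A_t=C_t=a_t\eta_t$, $J_t=b_t\eta_t$ and $R_t=0$. Taking traces gives $(\eta_t(\{z\})-1)|\sigma_t(z)|^2=0$ for $\eta_t$-almost every $z$.
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
Let $(\eta_t)_{t\ge0}$ be a weakly continuous family of finite measures, and let $\cU$ be the closure of $\{(t,z):\eta_t(\{z\})=1\}$. Suppose that, for every $t$ and $\eta_t$-almost every $z$, there is $(s,x)\in\cU$ with $\eta_s(\{x\})=\eta_t(\{z\})$. Then every $\eta_t$ is integer-valued.
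\end{lemma}

\begin{proof}
By upper semicontinuity, $\eta_s(\{x\})\ge1$ on $\cU$. Hence every $\eta_t$ is a finite sum of atoms of mass at least one. Suppose that non-integer masses occur. Among them, over all times, choose a mass $q$ with the least integer part. By hypothesis, $q=\eta_s(\{x\})$ for some $(s,x)\in\cU$.

Let $O$ be an open ball about $x$ whose closure contains no other atom of $\eta_s$. Then $\eta_r(O)\to q$ as $r\to s$. Thus there are a time $r$ and a point $x'\in O$ with
\[
 \eta_r(\{x'\})=1,\qquad \lfloor q\rfloor<\eta_r(O)<\lfloor q\rfloor+1 .
\]
The other atoms of $\eta_r$ in $O$ have a non-integer total mass less than $\lfloor q\rfloor$. One of them therefore has a non-integer mass less than $\lfloor q\rfloor$, a contradiction.
\end{proof}

We use Ambrosio's superposition principle in the following form (\cite{AC}; see also~\cite[Theorem~2.5]{Trevisan} with zero diffusion). Let $(\rho_t)_{t\in I}$ be a weakly continuous family of probability measures on $\R^d$, indexed by a compact interval. Let it solve $\partial_t\rho+\nabla\cdot(w\rho)=0$ for a Borel field $w$ with $\int_I\av{\rho_t,|w_t|}\dd t<\infty$. Then the $\rho_t$ are the marginals of a probability measure on absolutely continuous integral curves of $w$.

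\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:b}]
For every ball $O$ with rational centre and radius, choose a countable $C^2$-dense subset of $C_c^\infty(O)$. Fix $\omega$ such that~\ref{it:a} and~\eqref{eq:locint} hold and, for all the chosen functions, $M(\varphi)$ is constant wherever its quadratic variation is. Suppose that $\omega$ admits no noise-free arc. By Lemma~\ref{lem:descent}, it suffices to show that $(t_0,z_0)\in\cU$ whenever $z_0\in\supp\eta_{t_0}$.

If this fails, there are $I=[t_0,t_1]$ with $t_1>t_0$ and a rational ball $O\ni z_0$ such that $I\times O$ does not meet $\cU$. By~\ref{it:a}, for almost every $t\in I$ we have $\sigma_t=0$ $\eta_t$-almost everywhere in $O$. The martingale terms and the second order terms thus vanish there, and $\partial_t\eta+\nabla\cdot(b\eta)=0$ in $I\times O$.

Take $0\le\chi\in C_c^\infty(O)$ with $\chi(z_0)>0$, and let $\Theta(z)=(\chi(z),\chi(z)z)\in\R^{1+k}$. On $\{\chi>0\}$, the map $\Theta$ has the smooth left inverse $(u,u')\mapsto u'/u$. On $\{\chi=0\}$, both $\Theta$ and $\nabla\Theta$ vanish. Define $w_t(\Theta(z))=\nabla\Theta(z)b_t(z)$ for $\chi(z)>0$, and $w_t=0$ elsewhere. For smooth $\psi$ we have $\psi\circ\Theta-\psi(0)\in C_c^\infty(O)$. Hence $\rho_t=m^{-1}\Theta_\#\eta_t$ solves the continuity equation with field $w$ on all of $\R^{1+k}$, and $w$ is integrable by~\eqref{eq:locint}.

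Apply the superposition principle. Almost every curve $(u_t,u_t')$ stays in the compact set $\Theta(\R^k)$. By Fubini's theorem, it avoids $\Theta(\{\chi>0,\ \sigma_t\ne0\})$ for almost every $t$. Since $z_0\in\supp\eta_{t_0}$, a set of curves of positive measure starts with $u_{t_0}>0$. For such a curve, $y_t=u'_t/u_t$ is a noise-free arc as long as $u_t>0$. This is a contradiction.
\end{proof}

\subsection{Construction of the particles}

We start with a version of Doob's representation theorem.

\begin{lemma}\label{lem:rep}
Let $M^1,M^2,\dots$ be continuous local martingales starting at zero, with $\dd[M^i,M^j]_t=G^i_t\cdot G^j_t\,\dd t$ for progressive $\R^d$-valued processes $G^j$. On an extension there is a $d$-dimensional Brownian motion $B$ such that $M^j=\int G^j\cdot\dd B$ for all $j$.
\end{lemma}

\begin{proof}
The Gram-Schmidt procedure gives progressive vectors $e^j_t=\sum_{i\le j}c^{ji}_tG^i_t$, which are zero or orthonormal and span the same space as the $G^j_t$. Let $N^j$ be the vector integral of $(c^{ji})_{i\le j}$ against $(M^i)_{i\le j}$. With an independent Brownian motion $\tilde B$, set
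\[
 B=\sum_j\int e^j\,\dd N^j+\int\Bigl(\Id-\sum_je^j\otimes e^j\Bigr)\dd\tilde B .
\]
The series converges because $\sum_j|e^j|^2\le d$. By L\'evy's theorem $B$ is a Brownian motion, and $\dd[M^j,B]=G^j\dd t$. Hence $M^j-\int G^j\cdot\dd B$ has zero quadratic variation.
\end{proof}

Fix an integer $p\ge\max\{m,k+1\}$ and let $d=pl$. For $1\le j\le p$, let $E^j_t$ consist of the $j$-th atom of $\eta_t$ of mass exactly one, in lexicographic order, and let $E^j_t$ be empty if there is no such atom. Define the $k\times d$ matrix
\[
 g_t(z)=\bigl(1_{E^1_t}(z)\sigma_t(z),\dots,1_{E^p_t}(z)\sigma_t(z)\bigr).
\]
This is a progressive field, since the rank of a unit atom $z$ equals $\eta_t(\{z'\preceq z:\eta_t(\{z'\})=1\})$. It satisfies $|g_t|\le|\sigma_t|$ and
\begin{equation}\label{eq:gg}
 g_t(z)g_t(z')^T=1_{\{z=z'\}}\,1_{\{\eta_t(\{z\})=1\}}\,a_t(z).
\end{equation}

\begin{proposition}[Linearisation]\label{prop:linear}
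On an extension there is a $d$-dimensional Brownian motion $B$ such that, for all $\varphi\in C_c^\infty(\R^k)$,
\begin{equation}\label{eq:linear}
 \dd\av{\eta_t,\varphi}=\av{\eta_t,b_t\cdot\nabla\varphi+\tfrac12g_tg_t^T:\nabla^2\varphi}\dd t+\av{\eta_t,g_t^T\nabla\varphi}\cdot\dd B_t .
\end{equation}
\end{proposition}

\begin{proof}
By~\ref{it:a} and~\eqref{eq:gg}, for almost every $t$ we have $g_tg_t^T=a_t$ $\eta_t$-almost everywhere, and
\[
 \av{\eta_t,g_t^T\nabla\varphi}\cdot\av{\eta_t,g_t^T\nabla\psi}=\av{\eta_t,\nabla\varphi\cdot a_t\nabla\psi}.
\]
The right-hand side is the density of $[M(\varphi),M(\psi)]$. Apply Lemma~\ref{lem:rep} to a countable dense family of test functions, and extend to all $\varphi$ by~\eqref{eq:locint}.
\end{proof}

From now on $b$, $g$ and $B$ are regarded as given. Then~\eqref{eq:linear} is a linear equation, and by It\^o's formula it is solved by $\delta_{y_t}$ whenever
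\begin{equation}\label{eq:tagged}
 \dd y_t=b_t(y_t)\,\dd t+g_t(y_t)\,\dd B_t .
\end{equation}

Call a probability kernel $\Pi(\omega,\dd y)$ on continuous paths \emph{adapted} if $\Pi(\Gamma)$ is $\cF_t$-measurable for every event $\Gamma$ depending only on the path up to time $t$. In that case the measure $\P(\dd\omega)\Pi(\omega,\dd y)$, with the augmented product filtration, defines an extension.

We need the following result of Lacker, Shkolnikov and Zhang~\cite[Theorem~1.3]{LSZ}. Let $b$ and $g$ be progressive fields on $\R^d$ with values in $\R^d$ and $\R^{d\times d}$. Let $(\rho_t)_{t\in[0,T]}$ be a continuous adapted process of probability measures on $\R^d$ solving~\eqref{eq:linear}, with
\begin{equation}\label{eq:LSZ}
 \E\int_0^T\av{\rho_t,|b_t|^2+|g_t|^4}\dd t<\infty .
\end{equation}
Then there is an adapted kernel with marginals $\rho_t$ under which the coordinate process solves~\eqref{eq:tagged}. This is their theorem with exponent $2$ and no idiosyncratic noise. The kernel is the conditional law of their process given the original $\sigma$-algebra, and it is adapted by their compatibility property~(3).

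We localise this result as follows. Let $\varrho(z)=(1+|z|^2)^{1/2}$.

\begin{proposition}\label{prop:super}
Let $\eta'$ be a continuous adapted process of measures on $\R^k$, of constant mass $m'>0$, which solves~\eqref{eq:linear}. Suppose that
\[
 h_t=\bigl\|\varrho^{-1}|b_t|+\varrho^{-2}|g_t|^2\bigr\|_{L^2(\eta'_t)}
\]
is almost surely locally integrable in time. Then there is an adapted kernel $\Pi$ on $C([0,\infty);\R^k)$ whose marginals are $\eta'_t/m'$ for all $t$, and under which the coordinate process solves~\eqref{eq:tagged}.
\end{proposition}

\begin{proof}
The map $\Theta=(\log\varrho,\,z/\varrho,\,0)\colon\R^k\to\R^d$ is proper and has the smooth left inverse $\Lambda(u,u',u'')=e^uu'$. It satisfies $|\nabla\Theta|\le c\varrho^{-1}$ and $|\nabla^2\Theta|\le c\varrho^{-2}$. The probability measures $\rho_t=\Theta_\#\eta'_t/m'$ solve~\eqref{eq:linear} on $\R^d$ with the coefficients
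\[
 \hat b\circ\Theta=\nabla\Theta\,b+\tfrac12gg^T:\nabla^2\Theta,\qquad \hat g\circ\Theta=\nabla\Theta\,g,
\]
extended by zero off $\Theta(\R^k)$. The $L^2(\rho_t)$-norms of $\hat b_t$ and $|\hat g_t|^2$ are at most $ch_t$.

Change time using the continuous, strictly increasing clock $\int_0^t(1+h_s)\dd s$. This divides $\hat b$ by $1+h$ and $\hat g$ by $\sqrt{1+h}$, and replaces $B$ by the time change of $\int\sqrt{1+h}\,\dd B$, which is a Brownian motion. Now~\eqref{eq:LSZ} holds on each interval $[j,j+1]$, and we obtain an adapted kernel on each of them.

Consecutive kernels have the same marginal at their common endpoint. We concatenate them by disintegrating each with respect to its starting point. The disintegrations can be chosen adapted, so the resulting kernel is adapted. Its restriction to each interval is the given kernel, and hence the coordinate process solves the stochastic differential equation for all times. By continuity, the marginals are correct simultaneously for all times, and the paths stay in the closed set $\Theta(\R^k)$.

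Finally, undo the time change and apply $\Lambda$. Since $\Lambda\circ\Theta$ is the identity, It\^o's formula gives~\eqref{eq:tagged}.
\end{proof}

Note that $\{\eta_t:t\le T\}$ is almost surely tight. Therefore all atoms of mass at least one lie, for $t\le T$, in a random compact set $K_T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:c}]
Let $\eta$ be integer-valued with mass $n$. Suppose that $\eta'\le\eta$ is a continuous, adapted, integer-valued solution of~\eqref{eq:linear} with constant positive mass. Its atoms have mass at least one, so for $t\le T$,
\[
 h_t\le\av{\eta_t,1_{K_T}(|b_t|+|\sigma_t|^2)} .
\]
By~\eqref{eq:locint}, Proposition~\ref{prop:super} applies. On an extension it gives a solution $y$ of~\eqref{eq:tagged} with $\eta'_t(\{y_t\})\ge1$ for all rational $t$. By upper semicontinuity this holds for all $t$. Hence $\eta'-\delta_y$ is nonnegative and integer-valued, and by linearity it again solves~\eqref{eq:linear}.

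Starting from $\eta'=\eta$, we obtain after $n$ steps $\eta_t=\sum_{i=1}^n\delta_{z^i_t}$, where each $z^i$ solves~\eqref{eq:tagged}. If $i\ne j$ and $z^i_t=z^j_t$, this point has mass at least two. Thus~\eqref{eq:gg} and~\ref{it:a} give
\[
 \dd[z^i,z^j]_t=g_t(z^i_t)g_t(z^j_t)^T\dd t=\delta_{ij}\,a_t(z^i_t)\,\dd t .
\]
Lemma~\ref{lem:rep}, applied in dimension $nl$ to the martingale parts of the $z^i$, produces independent Brownian motions for which~\eqref{eq:particles} holds.

The converse statement of the theorem is It\^o's formula for $\sum_i\varphi(z^i_t)$.
\end{proof}

\subsection{Lipschitz coefficients}

Let Assumption~\ref{ass:lip} hold and let $\eta$ be a solution. The drift has linear growth and $g_t$ is carried by unit atoms, which lie in $K_T$ for $t\le T$. So Proposition~\ref{prop:super} applies to $\eta$, and we denote the resulting kernel by $\Pi$. A path $y$ is called \emph{quiet} on an interval if $\sigma_t(y_t)=0$ for almost every $t$ in that interval.

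\begin{lemma}\label{lem:nohit}
Almost surely, for $\Pi\otimes\Pi$-almost every pair $(y,y')$, the function $t\mapsto1_{\{y_t=y'_t\}}$ is constant on every compact interval on which $y$ or $y'$ is quiet.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider intervals on which $y$ is quiet. As $\Pi$ is adapted, both paths solve~\eqref{eq:tagged} on the extension $\P(\dd\omega)\Pi(\omega,\dd y)\Pi(\omega,\dd y')$. Put $Y=y-y'$. Let $f$ be smooth, supported in the unit ball and equal to one near zero. Set $f_\varepsilon=f(\cdot/\varepsilon)$ and
\[
 I^\varepsilon_t=\int_0^t1_{\{\sigma_s(y_s)=0\}}\,\dd f_\varepsilon(Y_s).
\]
Let $r$ be a random bound for both paths on $[0,T]$. When $\sigma_s(y_s)=0$, the drift of $Y$ is at most $\Lip_r(b_s)|Y_s|$, and its diffusion coefficient is at most $|\sigma_s(y'_s)|\le\Lip_r(\sigma_s)|Y_s|$. Also,
\[
 |x||\nabla f_\varepsilon(x)|+|x|^2|\nabla^2f_\varepsilon(x)|\le c\,1_{\{0<|x|\le\varepsilon\}} .
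\]
On $[0,T]$, the variation of the drift of $I^\varepsilon$ and its quadratic variation are therefore bounded by
\[
 c\int_0^T\bigl(\Lip_r(b_s)+\Lip_r(\sigma_s)^2\bigr)1_{\{0<|Y_s|\le\varepsilon\}}\,\dd s,
\]
which tends to zero. Thus $I^\varepsilon\to0$ locally uniformly, almost surely along a subsequence.

The semimartingale $f_\varepsilon(Y)-I^\varepsilon$ has constant drift part and constant quadratic variation on every interval on which $y$ is quiet. Hence it is constant on all these intervals. Since $f_\varepsilon(Y_t)\to1_{\{Y_t=0\}}$ for every $t$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Under~\eqref{eq:quiet}, the process $(\Phi_t)_\#\nu$ satisfies the martingale problem with vanishing martingale part. Together with It\^o's formula for the particles, this proves sufficiency.

For necessity, fix $\omega$ outside a null set. Call a path \emph{passive} if it is quiet on $[0,\infty)$, and \emph{active} otherwise. Splitting $m\Pi$ accordingly gives a decomposition $\eta_t=\eta^{\rm p}_t+\eta^{\rm a}_t$ into weakly continuous families. By~\eqref{eq:tagged}, almost every passive path satisfies $y_t=\Phi_t(y_0)$. Hence $\eta^{\rm p}_t=(\Phi_t)_\#\eta^{\rm p}_0$.

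We claim that $\eta^{\rm a}$ satisfies the hypothesis of Lemma~\ref{lem:descent}. By Fubini's theorem, $\Pi$-almost every active path $y$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all $t$, $\eta^{\rm a}_t(\{y_t\})=\eta_t(\{y_t\})$. Indeed, by Lemma~\ref{lem:nohit}, almost every passive path which meets $y$ would coincide with $y$, and this is impossible.
\item The mass $\eta_t(\{y_t\})=m\Pi(\{y':y'_t=y_t\})$ is constant on every compact interval on which $y$ is quiet. This is again Lemma~\ref{lem:nohit}.
\item For almost every $t$ with $\sigma_t(y_t)\ne0$, we have $\eta_t(\{y_t\})=1$. This is Theorem~\ref{thm:main}\ref{it:a}.
\end{enumerate}
Let $H$ be the set of times which have no neighbourhood on which $y$ is quiet. It is closed and nonempty. Given $t$, choose a nearest point $s\in H$. Then $y$ is quiet between $s$ and $t$, so (i) and (ii) give $\eta^{\rm a}_t(\{y_t\})=\eta^{\rm a}_s(\{y_s\})$. By (i) and (iii), $s$ is a limit of times $r$ with $\eta^{\rm a}_r(\{y_r\})=1$. This proves the claim, and so every $\eta^{\rm a}_t$ is integer-valued.

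By~\eqref{eq:split}, the measure $\eta^{\rm p}_0-\nu=\sum_i\delta_{z^i_0}-\eta^{\rm a}_0$ is an integer combination of Dirac masses. Its coefficients exceed $-1$, because the atoms of $\nu$ have mass less than one. Hence it is nonnegative and integer-valued. In particular $\nu\le\eta^{\rm p}_0$, which gives~\eqref{eq:quiet}. Moreover,
\[
 \eta_t-(\Phi_t)_\#\nu=\eta^{\rm a}_t+(\Phi_t)_\#(\eta^{\rm p}_0-\nu)
\]
is integer-valued with mass $n$. The left-hand side is continuous and adapted, and by~\eqref{eq:quiet} it satisfies the martingale problem. If $n=0$ we are done. Otherwise Theorem~\ref{thm:main}\ref{it:c} yields~\eqref{eq:hybrid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
We return to the original scaling and write $\phi_t$ for the flow of $\alpha b^0$. Suppose that a solution exists. By~\eqref{eq:quiet} and continuity, $\sigma(\Phi_t(z))=0$ for all $t$ and $\nu$-almost every $z$. Then $F$ vanishes along these trajectories, so $\Phi_t(z)=\phi_t(z)$ and $z\in S$.

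If $\nu$ is carried by $S$, insert
\[
 \alpha\mu_t=\sum_{i=1}^n\delta_{z^i_t}+(\phi_t)_\#\nu
\]
into~\eqref{eq:particles}. This gives a closed system with locally Lipschitz coefficients of linear growth, which has a unique global strong solution. Existence and uniqueness in law now follow from Theorem~\ref{thm:lip}.

Finally, if $S=\emptyset$, existence forces $\nu=0$. If $z\in S$, then $\mu_0=\delta_z$ is admissible for every $\alpha>0$.
\end{proof}

\end{document}
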